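\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[Thm]{Definition}
\newtheorem{choice}[Thm]{Choice}
\newtheorem{es}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cup products for arrangements of subtori]{Combinatorial generators and cup products for arrangements of subtori}
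\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present by generators and relations the integer cohomology ring of the complement of any arrangement of subtori of $(\CC^*)^d$, with no restriction on the codimensions. The presentation follows from a closed formula for the cup product, which also holds for every arrangement of real affine subspaces.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A basic problem about an arrangement is to express the cohomology ring of its complement through the way in which its members intersect. Orlik and Solomon \cite{OS} solved it for complex hyperplanes. For affine subspaces of any codimension, Goresky and MacPherson \cite{GM88} decomposed the cohomology into homology groups of intervals of the intersection poset. In the complex case the cup product is then a shuffle product of chains. This was proved over $\Q$ by Yuzvinsky \cite{Yu}, and over $\Z$ by Deligne, Goresky and MacPherson \cite{DGM} and by de Longueville and Schultz \cite{dLS}. The shuffle formula remains valid for real arrangements in which no intersection has codimension one in another. For a general real arrangement it describes only an associated graded ring, see \cite{dLS} and \cite[\S 11]{Va}.

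In a complex torus $T$ the ring is known when all members of the arrangement are hypertori. After work of De Concini and Procesi \cite{DP}, a presentation was found in \cite{CDDMP}. Bazzocchi, Pagaria and Pismataro \cite{BPP} obtained one for level sets of single characters with values in any non-compact connected abelian Lie group; see also \cite{BR}. For essential complexified arrangements of hypertori, Callegaro and Delucchi \cite[\S 5.3]{CD} proved that the integer cohomology injects into the sum of the cohomologies of certain subcomplexes, one for each layer, and they gave generators over $H^*(T)$. For subtori of arbitrary codimension, Moci and Pagaria \cite{MP} computed the integer cohomology groups, the graded ring of the Leray filtration and a rational Morgan model. To our knowledge the integer cohomology ring itself has not been determined in this generality; compare the introduction of \cite{GZ}.

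In this paper we determine that ring. Theorem \ref{thm:toric} presents it for every arrangement of subtori, in terms of the poset of layers and the lattices of characters that are constant on the layers. The product of two generators is their shuffle product plus explicit correction terms. These are indexed by pairs of chains of layers in which the dimension drops by one at each step, and a pair contributes when a certain vector lies in two cones. Theorem \ref{thm:inj} extends the injectivity and generation theorems of \cite{CD}, with open subsets of the same homotopy type in place of their subcomplexes. The arrangement may now have members of any codimension and need not be complexified or essential. Moreover the injection splits, and the module structure is determined.

Both theorems rest on a formula for the cup product, Theorem \ref{thm:product}, that holds for a larger class of arrangements in abelian Lie groups. The class contains the arrangements of \cite{BPP}, their analogues of higher codimension, and all arrangements of real affine subspaces. In the last case the formula removes the codimension hypothesis of \cite{dLS}. Arrangements in compact groups are not covered (Remark \ref{rem:compact}).

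Several of our tools come from earlier work. Realizing the Goresky--MacPherson classes by cones over flags, and intersecting these cones, goes back to \cite{ZZ,dLS,Va}. Resolving the complement by flags and splitting the resolution by base points is in the spirit of \cite{DGM}. Detecting classes near the layers is the strategy of \cite{CD}, and the principle that toric relations come from real ones is that of \cite{BPP}. The use of a small translation is modelled on the fan displacement rule of Fulton and Sturmfels \cite{FS}.

\bigskip

Section \ref{sec:setup} fixes the setting. The generators are constructed in Section \ref{sec:gen}, and in Section \ref{sec:tubes} we find coordinates dual to them. Section \ref{sec:ring} computes the coordinates of a product, derives the main theorems and ends with three examples. Coefficients are integers unless stated otherwise.

\section{Arrangements}\label{sec:setup}

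\subsection{Cosets and layers}
Let $G=V\times X$, where $V$ is a finite-dimensional real vector space and $X$ is a compact torus, possibly a point. We write $G$ additively, give it an invariant metric, and let $\Lie G$ act on it by translations. A \emph{coset} is a subset $W=W_V\times W_X$, where $W_V\subseteq V$ is an affine subspace and $W_X\subseteq X$ is a translate of a closed connected subgroup. We denote its tangent space by $\Lie W\subseteq\Lie G$. Its \emph{direction} is the linear subspace $\vec W\subseteq V$ parallel to $W_V$.

Let $\A$ be a finite set of cosets different from $G$. Its \emph{layers} are the connected components of the intersections of members of $\A$, including $G$. They are cosets, and they form a finite poset $\Cc$. We put $U=\bigcup\A$ and $M=M(\A)=G\setminus U$.

\begin{df}
We call $\A$ an \emph{arrangement} if, for all layers $Y$ and $W$,
\begin{equation}\label{eq:strict}
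Y\subsetneq W\quad\Longrightarrow\quad \vec Y\subsetneq\vec W .
\end{equation}
\end{df}

\begin{es}\label{es:classes}
Condition \eqref{eq:strict} is automatic in the following cases.
\begin{enumerate}
\item $X$ is a point, so that $\A$ is any finite set of proper real affine subspaces.
\item $G=(\CC^*)^d=\R^d\times(S^1)^d$ and $\A$ is any finite set of \emph{subtori}, that is, of translates of proper connected algebraic subgroups.
\item More generally, $G=\Hom(\Lambda,\mathbb G)$ for a lattice $\Lambda$ and $\mathbb G=\R^b\times(S^1)^a$ with $b\geq1$. The members are translates of subgroups $\Hom(\Lambda/\Lambda',\mathbb G)$ with $\Lambda'\neq0$ saturated. Every layer has this form for some saturated $\Lambda'$, and its direction has dimension $b\cdot\rk(\Lambda/\Lambda')$.
\end{enumerate}
A disconnected member may be replaced by its components without changing $M$.
\end{es}

Two layers $A,B$ are \emph{transverse} if $\Lie A+\Lie B=\Lie G$. In that case $A\cap B$ is nonempty, and each of its components has direction $\vec A\cap\vec B$ and codimension $\codim A+\codim B$.

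For a layer $W$ put $H^*_W=H^*(G,G\setminus W)$. This is a free $H^*(W)$-module on a Thom class $\tau_W$, so it is a free abelian group. If $\alpha\in H^*_A$ and $\beta\in H^*_B$, then $\alpha\cup\beta$ lies in $H^*(G,G\setminus(A\cap B))=\bigoplus_Z H^*_Z$, where $Z$ runs over the components of $A\cap B$. We write $(\alpha\cup\beta)_Z$ for its summands.

\subsection{Flags and tails}
A \emph{chain} is a sequence of layers $Y_0\supsetneq\dots\supsetneq Y_r$. It has \emph{length} $r$ and \emph{top} $Y_0$, and it \emph{ends} at $Y_r$. A \emph{flag} is a chain with top $G$. For a flag $F=(W_0,\dots,W_k)$ we put $|F|=k$, $F_{\leq i}=(W_0,\dots,W_i)$, $F_{\geq i}=(W_i,\dots,W_k)$, and
\[
\partial F=\sum_{l=1}^{k}(-1)^l\,F\setminus W_l,\qquad
\partial' F=\sum_{l=1}^{k-1}(-1)^l\,F\setminus W_l .
\]

\begin{df}
Let $\Fl(W)$ be the free abelian group on the flags ending at $W$, graded by length, with differential $\partial'$. We call its homology $\Gamma_W$.
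\end{df}

Thus $\Gamma_G=\Z$. For $W\neq G$, the part of $\Gamma_W$ of degree $k$ is the reduced homology in degree $k-2$ of the open interval of $\Cc$ between $G$ and $W$.

Let $F=(A_0,\dots,A_k)$ and $F'=(B_0,\dots,B_{k'})$ be flags ending at transverse layers $A$ and $B$. Let $Z$ be a component of $A\cap B$, and let $Z_{(i,j)}$ be the component of $A_i\cap B_j$ containing $Z$. The \emph{shuffle product} is
\[
F*_ZF'=\sum_\pi\sgn(\pi)\,(Z_{\pi(0)},\dots,Z_{\pi(k+k')}).
\]
Here $\pi$ runs over the lattice paths from $(0,0)$ to $(k,k')$ with steps $(1,0)$ and $(0,1)$. Its sign is the parity of the number of pairs made of a step $(0,1)$ and a later step $(1,0)$. Each term is a flag because codimensions add. The Eilenberg--Zilber formula gives
\begin{equation}\label{eq:EZ}
\partial(F*_ZF')=\partial F*_ZF'+(-1)^{|F|}F*_Z\partial F',
\end{equation}
where on the right we again take the components containing $Z$. Keeping only the flags that end at $Z$ gives the same formula for $\partial'$. So we obtain a product $*_Z\colon\Gamma_A\otimes\Gamma_B\to\Gamma_Z$.

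\begin{df}
A \emph{tail} is a chain $\bt=(Y_0,\dots,Y_r)$, with $r\geq0$, such that $\dim\vec Y_l=\dim\vec Y_{l+1}+1$ for all $l<r$. For a flag $F$ of length $k$ ending at $Y_r$ we put $F/\bt=F_{\leq k-r}$ if $k\geq r$ and $F_{\geq k-r}=\bt$, and $F/\bt=0$ otherwise.
\end{df}

By \eqref{eq:strict}, no layer lies strictly between two consecutive terms of a tail. Hence $(F\setminus W_l)/\bt$ is nonzero only when $F/\bt\neq0$ and $l<k-r$, and so $(\partial'F)/\bt=\partial'(F/\bt)$. A tail from $A$ to $W$ therefore defines a map $\Gamma_W\to\Gamma_A$, $\gamma\mapsto\gamma/\bt$, which lowers the degree by $r$.

\subsection{Polyhedral cochains}
A \emph{coorientation} of a convex polyhedron $\sigma$ of codimension $q$ is a nonzero exterior product $o$ of $q$ covectors vanishing along $\sigma$, up to a positive factor. For $q=0$ it is a sign. For an open set $N\subseteq G$, let $P^q(N)$ be the group of locally finite integer combinations of cooriented polyhedra of codimension $q$ in $N$, modulo subdivision and the relation $(\sigma,-o)=-(\sigma,o)$. The differential is
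\[
d(\sigma,o)=\sum_{\sigma'}(\sigma',d\ell_{\sigma'}\wedge o),
\]
where $\sigma'$ runs over the facets and $\ell_{\sigma'}$ is an affine function that is zero on $\sigma'$ and positive on the rest of $\sigma$. For a closed polyhedral set $Y\subseteq G$, let $P_Y(N)$ be the subcomplex of cochains supported in $Y$. We omit $N$ when $N=G$.

Up to indexing and signs, these are the piecewise linear Borel--Moore chains. We use two classical facts, Lefschetz duality and the description of the cup product by intersections (see for instance \cite[\S\S 1--2]{GM80}). Our signs are those of de Rham currents.
\begin{itemize}
\item[(P1)] The cohomology of $P_Y(N)$ is $H^*(N,N\setminus Y)$, and that of $P(N)/P_Y(N)$ is $H^*(N\setminus Y)$. These identifications commute with shrinking $N$, enlarging $Y$ and translating.
\item[(P2)] Suppose that $\zeta$ and $\zeta'$ are in \emph{general position}, meaning that all faces of the polyhedra of $\zeta$ meet those of $\zeta'$ transversally. Then the rule $(\sigma,o)(\sigma',o')=(\sigma\cap\sigma',o\wedge o')$ defines a cochain $\zeta\zeta'$, with $d(\zeta\zeta')=d\zeta\,\zeta'+(-1)^{|\zeta|}\zeta\,d\zeta'$. On cocycles this operation represents the cup products of the groups in (P1).
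\end{itemize}

\section{Combinatorial generators}\label{sec:gen}

We attach a cohomology class of $M$ to each cycle of flags ending at a layer $W$ and each class in $H^*_W$. Its representative is a sum of cones in $V$, multiplied by a cycle in the compact torus $W_X$.

\subsection{The complex $\K$}

\begin{df}
For an open set $N\subseteq G$ let
\[
\K(N)=\bigoplus_{W\in\Cc}\Fl(W)\otimes P_W(N),\qquad
D(F\otimes\zeta)=\partial F\otimes\zeta+(-1)^{|F|}F\otimes d\zeta ,
\]
where $F\otimes\zeta$ has degree $|\zeta|-|F|$. We write $\K$ or $\K_\A$ for $\K(G)$. Let $\varepsilon\colon\K(N)\to P(N)/P_U(N)$ take the coefficient of the flag $(G)$.
\end{df}

\begin{Lem}\label{lem:res}
The map $\varepsilon$ is a quasi-isomorphism. Thus $\K(N)$ computes $H^*(N\cap M)$.
\end{Lem}

\begin{proof}
It is a chain map because every layer other than $G$ lies in $U$. The double complex is bounded, so it suffices to show that its rows, with differential $\partial$ and augmented by $\varepsilon$, are exact. Any element of a row is simplicial for some locally finite triangulation of $N$ in which the layers are subcomplexes. For a fixed triangulation the row is a direct product over simplices $\sigma$. If $\sigma\not\subseteq U$, the factor is the identity of $\Z$. If $\sigma\subseteq U$, the factor is, up to sign, the augmented chain complex of the poset of layers $W\neq G$ containing $\sigma$. One of these layers is contained in all the others, so this complex is exact.
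\end{proof}

\subsection{The cocycles $\Omega(c\otimes\zeta)$}

\begin{choice}\label{ch:u}
For each subspace $E\subseteq V$ that is the direction of a layer, choose a vector $u_E\in E$ that lies in no smaller such subspace. We write $u_W$ for $u_{\vec W}$.
\end{choice}

For a chain $\by=(Y_0,\dots,Y_r)$ ending at $W$, define the cone
\[
C(\by)=W_V+\R_{\geq0}u_{Y_0}+\dots+\R_{\geq0}u_{Y_{r-1}}\subseteq (Y_0)_V .
\]
By \eqref{eq:strict} we have $u_{Y_l}\in\vec Y_l\setminus\vec Y_{l+1}$, so these $r$ vectors are linearly independent modulo $\vec W$. In particular $C(\by)$ has full dimension in $(Y_0)_V$ exactly when $\by$ is a tail.

Call a cocycle $\zeta\in P_W$ \emph{split} if $\zeta=(W_V,o)\times z$ for a polyhedral cocycle $z$ of $X$ supported in $W_X$. By the K\"unneth formula every class in $H_W^*$ has a split representative. With $\iota$ denoting contraction, put
\[
o_\by=\iota_{u_{Y_0}}\cdots\iota_{u_{Y_{r-1}}}o,\qquad
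s_\by\zeta=(C(\by),o_\by)\times z\ \in P_{Y_0}.
\]
The facets of $C(\by)$ are the cones $C(\by\setminus Y_l)$ with $l<r$, and $o_\by=(-1)^l\iota_{u_{Y_l}}o_{\by\setminus Y_l}$. Therefore
\begin{equation}\label{eq:ds}
d\,s_\by\zeta=\sum_{l=0}^{r-1}(-1)^l\,s_{\by\setminus Y_l}\zeta .
\end{equation}

\begin{df}\label{df:tail}
For a tail $\bt$ from $A$ to $W$ put $\bt\zeta=(A_V,o_\bt)\times z$. This is a split cocycle of $P_A$. The construction defines a map $H^*_W\to H^*_A$, $\alpha\mapsto\bt\alpha$, which lowers the degree by the length of $\bt$. Under the K\"unneth isomorphisms given by $o$ and $o_\bt$, it is the natural map $H^*(X,X\setminus W_X)\to H^*(X,X\setminus A_X)$.
\end{df}

\begin{df}
For a flag $F=(W_0,\dots,W_k)$ ending at $W$ and a split cocycle $\zeta\in P_W$, put
\[
\Omega(F\otimes\zeta)=\sum_{i=0}^kF_{\leq i}\otimes s_{F_{\geq i}}\zeta\ \in\K ,
\]
and extend linearly in $F$.
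\end{df}

\begin{Lem}
We have $D\,\Omega(F\otimes\zeta)=\Omega(\partial'F\otimes\zeta)$.
\end{Lem}

\begin{proof}
By \eqref{eq:ds} the left side is
\[
\sum_{1\leq l\leq i\leq k}(-1)^l(F_{\leq i}\setminus W_l)\otimes s_{F_{\geq i}}\zeta
+\sum_{0\leq i\leq l<k}(-1)^lF_{\leq i}\otimes s_{F_{\geq i}\setminus W_l}\zeta .
\]
The term with $l=i=m$ in the first sum cancels the term with $l=i=m-1$ in the second. For fixed $l$ with $0<l<k$, the remaining terms add up to $(-1)^l\,\Omega((F\setminus W_l)\otimes\zeta)$.
\end{proof}

So if $c=\sum n_FF$ is a cycle of $\Fl(W)$, then $\Omega(c\otimes\zeta)$ is a cocycle. Its class in $H^*(M)$ is represented by the polyhedral cochain
\begin{equation}\label{eq:rep}
\varepsilon\,\Omega(c\otimes\zeta)=\sum_Fn_F\,s_F\zeta .
\end{equation}

\section{Cohomology of tubes and translates}\label{sec:tubes}

\subsection{Tubes around layers}

\begin{df}
Let $L$ be a layer. A point $v\in L_V$ is \emph{remote} for $L$ if it lies in none of the closed sets $Y_V+\R_{\geq0}u_L$, where $Y\subsetneq L$ is a layer.
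\end{df}

Since $u_L\notin\vec Y$, for any $x\in L_V$ the point $x-Ru_L$ is remote when $R$ is large. If $\by=(L,Y_1,\dots)$ has positive length, then $C(\by)\subseteq(Y_1)_V+\R_{\geq0}u_L$, so $C(\by)$ contains no remote point.

Let $v$ be remote. A layer $W$ that meets the compact torus $\{v\}\times L_X$ contains $L$. Indeed, the component $Y$ of $W\cap L$ through a common point has $v\in Y_V$, which forces $Y=L$. So the following sets exist, and they can be taken arbitrarily thin.

\begin{df}
A \emph{tube} $N_L$ at $v$ is the product of a small open ball around $v$ and a small open tubular neighbourhood of $L_X$. We require that $N_L$ meet only layers containing $L$, and that the ball miss $C(\by)$ for each chain $\by$ of positive length with top $L$. We put $S_L=N_L\cap M$.
\end{df}

Let $\A[L]$ be the linear arrangement in $\Lie G/\Lie L$ formed by the tangent spaces of the members containing $L$. A thin tube is the product of $L_X$ and a convex neighbourhood of the origin in $\Lie G/\Lie L_X$, and in it these members are linear. Hence
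\[
S_L\simeq L\times M(\A[L]).
\]
For hypertori this is the homotopy type of the subcomplexes used in \cite{CD}.

Fix a tube for each layer. Since $P_Y(N_L)=0$ for $Y\subsetneq L$, the projection
\[
\K(N_L)\longrightarrow\Fl(L)\otimes P_L(N_L)
\]
is a chain map. The inclusion $L\cap N_L\subseteq L$ is a homotopy equivalence, so the Thom isomorphism shows that $P_L\to P_L(N_L)$ is a quasi-isomorphism. As $H_L^*$ is free, Lemma \ref{lem:res} and the K\"unneth formula turn the projection into a map
\[
\kappa_L\colon H^*(S_L)\longrightarrow\Gamma_L\otimes H^*_L .
\]

\begin{Prop}\label{prop:kappa}
The map
\[
\kappa\colon H^*(M)\longrightarrow\bigoplus_{L\in\Cc}\Gamma_L\otimes H^*_L,\qquad
\xi\longmapsto\bigl(\kappa_L(\xi|_{S_L})\bigr)_L ,
\]
is an isomorphism. For a cycle $c\in\Fl(W)$ and a split cocycle $\zeta\in P_W$, it sends the class of $\Omega(c\otimes\zeta)$ to $[c]\otimes[\zeta]$.
\end{Prop}

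\begin{proof}
The map is induced by a chain map $\K\to\bigoplus_L\Fl(L)\otimes P_L(N_L)$. Filter both sides by the subcomplexes spanned by the flags that end in codimension at most $p$. On the graded pieces we get the maps $\Fl(L)\otimes P_L\to\Fl(L)\otimes P_L(N_L)$, which are quasi-isomorphisms. The filtration is finite, so $\kappa$ is an isomorphism.

A term $F_{\leq i}\otimes s_{F_{\geq i}}\zeta$ can contribute only to the summand $L=W_i$. If $i<|F|$, then $s_{F_{\geq i}}\zeta$ vanishes on $N_L$ by the definition of a tube. The terms with $i=|F|$ add up to $c\otimes\zeta$.
\end{proof}

\begin{df}
We put $\omega=\kappa^{-1}$. Thus $\omega([c]\otimes[\zeta])$ is the class of the cochain \eqref{eq:rep}. It depends on Choice \ref{ch:u}, but not on the tubes.
\end{df}

\begin{Rem}\label{rem:compact}
As an abstract isomorphism of groups, Proposition \ref{prop:kappa} is due to \cite{GM88} for subspaces and to \cite{MP} for subtori. It fails without \eqref{eq:strict}: for one point in a circle, the two sides have ranks $1$ and $3$. For the homology of arrangements in compact tori see \cite{GZ}.
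\end{Rem}

\subsection{Translated arrangements}
We denote by a superscript $g$ the translate by $g\in\Lie G$ of a flag, a cochain or a cohomology class. For each ordered pair $(A,B)$ of transverse layers we fix a linear map $\Lie G\to\Lie A$, $g\mapsto g_{AB}$, such that $g-g_{AB}\in\Lie B$.

In this subsection we put $\A'=\A\cup(\A+g)$, where $g$ satisfies
\begin{equation}\label{eq:g}
A\cap(B+g)=\emptyset\quad\text{whenever the layers $A,B$ of $\A$ are not transverse.}
\end{equation}

\begin{Lem}\label{lem:translate}
The set $\A'$ is an arrangement. Its layers correspond bijectively to the triples $(A,B,Z)$, where $A,B\in\Cc$ are transverse and $Z$ is a component of $A\cap B$. The layer attached to $(A,B,Z)$ is the component $Z'=Z+g_{AB}$ of $A\cap(B+g)$. For flags $F$ and $F'$ of $\A$ ending at $A$ and $B$ we have
\[
F*_{Z'}(F')^g=(F*_ZF')^{g_{AB}} .
\]
\end{Lem}

\begin{proof}
The layers of $\A'$ are the components of the sets $A\cap(B+g)$, and by \eqref{eq:g} only transverse pairs occur. For layers $A_1\supseteq A$ and $B_1\supseteq B$ we have $A_1\cap(B_1+g)=(A_1\cap B_1)+g_{AB}$. This describes the components and proves the last claim.

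Let $Y'\subseteq Z'$ be layers of $\A'$ that come from the pairs $(A_2,B_2)$ and $(A,B)$. Let $A_3$ and $B_3+g$ be the components of $A\cap A_2$ and $(B\cap B_2)+g$ that contain $Y'$. Then $Y'$ is a component of both $A_2\cap(B_2+g)$ and $A_3\cap(B_3+g)$. Both intersections are transverse, so comparing codimensions gives $A_3=A_2$ and $B_3=B_2$. Thus $A_2\subseteq A$ and $B_2\subseteq B$.

For $Y'=Z'$ this shows that a layer determines its triple. For $Y'\neq Z'$ one of the two inclusions is strict, and \eqref{eq:strict} for $\A$ gives
\[
\codim\vec Y'=\codim\vec A_2+\codim\vec B_2>\codim\vec A+\codim\vec B=\codim\vec Z'. \qedhere
\]
\end{proof}

The layers of $\A'$ have the same directions as those of $\A$. We use the vectors of Choice \ref{ch:u} for both arrangements.

\begin{Lem}\label{lem:mult}
Let $\Xi=\sum F\otimes\zeta_F\in\K_\A$ and $\Xi'=\sum F'\otimes\zeta'_{F'}\in\K_{\A+g}$ be homogeneous cocycles, with every $\zeta_F$ in general position with every $\zeta'_{F'}$. Put
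\[
\Xi\,\Xi'=\sum_{F,F'}\sum_{Z'}(-1)^{|\zeta_F||F'|}\,(F*_{Z'}F')\otimes(\zeta_F\zeta'_{F'})_{Z'} .
\]
Here $Z'$ runs over the components of the intersection of the ends of $F$ and $F'$, and $(\cdot)_{Z'}$ is the part supported in $Z'$. Then $\Xi\,\Xi'$ is a cocycle of $\K_{\A'}$. It represents the cup product of the restrictions of $[\Xi]$ and $[\Xi']$ to $M(\A')=M\cap(M+g)$.
\end{Lem}

\begin{proof}
By \eqref{eq:g} all the shuffle products are defined. The sign is the Koszul sign, so \eqref{eq:EZ} and (P2) give
\[
D(\Xi\,\Xi')=D\Xi\;\Xi'+(-1)^{|\Xi|}\,\Xi\;D\Xi'=0 .
\]
The coefficient of $(G)$ in $\Xi\,\Xi'$ is $\zeta_{(G)}\zeta'_{(G)}$, which represents the cup product by (P2).
\end{proof}

\section{Presentation of the cohomology ring}\label{sec:ring}

\subsection{Choices for the product formula}
Let $\Qc$ be the finite set of the affine subspaces $W_V+\operatorname{span}\{u_Y\mid Y\in J\}$, for $W\in\Cc$ and $J\subseteq\Cc$. It contains the affine span of every face of every cone $C(\by)$.

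\begin{choice}\label{ch:w}
Choose $w\in V$ such that $Q\cap(Q'+w)=\emptyset$ whenever the directions of $Q,Q'\in\Qc$ do not span $V$. For each ordered pair $(A,B)$ of transverse layers, choose a point $x_{AB}\in A_V\cap(B_V+w)$ such that, for all $Q\in\Qc$,
\begin{equation}\label{eq:x}
x_{AB}\notin Q\ \text{ if }Q\subsetneq A_V,\qquad x_{AB}\notin Q+w\ \text{ if }Q\subsetneq B_V .
\end{equation}
\end{choice}

The condition on $w$ excludes finitely many proper affine subspaces $Q-Q'$, so $w$ can be taken arbitrarily short. It makes the intersections $Q\cap(B_V+w)$ and $A_V\cap(Q+w)$ transverse or empty. Those excluded in \eqref{eq:x} therefore have smaller dimension than $A_V\cap(B_V+w)$, and $x_{AB}$ exists.

\begin{df}
A pair of tails $(\bt,\bt')$ with tops $A$ and $B$ is \emph{active} if $A$ and $B$ are transverse and
\[
x_{AB}-R\,u_{\vec A\cap\vec B}\ \in\ C(\bt)\cap\bigl(C(\bt')+w\bigr)\qquad\text{for all large }R .
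\]
\end{df}

\subsection{The cohomology ring}

\begin{Thm}\label{thm:product}
Let $\A$ be an arrangement, and make Choices \ref{ch:u} and \ref{ch:w} with $w$ sufficiently short. Let $\gamma\in\Gamma_W$, $\alpha\in H^*_W$, $\gamma'\in\Gamma_{W'}$ and $\alpha'\in H^*_{W'}$ be homogeneous. Then
\begin{multline}\label{eq:product}
\omega(\gamma\otimes\alpha)\cup\omega(\gamma'\otimes\alpha')\\
=\sum_{(\bt,\bt')}\sum_Z(-1)^{|\bt\alpha|\,|\gamma'/\bt'|}\;
\omega\Bigl(\bigl((\gamma/\bt)*_Z(\gamma'/\bt')\bigr)\otimes(\bt\alpha\cup\bt'\alpha')_Z\Bigr).
\end{multline}
The sums run over the active pairs of tails ending at $W$ and $W'$, and over the components $Z$ of the intersection of their tops.
\end{Thm}

\begin{proof}
We translate the second factor, compute the product in $\A'$ with Proposition \ref{prop:kappa}, and translate each term back.

\smallskip
\emph{Step 1: translation.}
Being semialgebraic, $M$ has a compact deformation retract $K$. Take $\rho>0$ such that the $\rho$-neighbourhood of $K$ lies in $M$. If $h\in\Lie G$ has $\|h\|<\rho$, then $K-th\subseteq M$ for $0\leq t\leq1$. Hence $K\subseteq M+h$ and
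\begin{equation}\label{eq:K}
\eta^h|_K=\eta|_K\qquad\text{for all }\eta\in H^*(M).
\end{equation}
We ask that $w$ and all the vectors $w_{AB}$ be shorter than $\rho$.

Represent $\gamma,\gamma'$ by cycles $c,c'$. Represent $\alpha,\alpha'$ by split cocycles $\zeta,\zeta'$, whose factors in $X$ are $z,z'$. Choose a short $w'\in\Lie X$ such that $z$ and $(z')^{w'}$ are in general position, and such that $A_X$ meets $B_X+w'$ transversally for all layers $A,B$. Near the origin this excludes only finitely many proper affine subspaces. Then $g=(w,w')$ satisfies \eqref{eq:g}, and we may assume that $g$ and all $g_{AB}$ are shorter than $\rho$.

Let $\xi,\xi'$ be the two factors on the left of \eqref{eq:product}. By Choice \ref{ch:w}, Lemma \ref{lem:mult} applies to $\Xi=\Omega(c\otimes\zeta)$ and $\Xi'=\Omega(c'\otimes\zeta')^g$. With \eqref{eq:K} it gives
\begin{equation}\label{eq:step1}
(\xi\cup\xi')|_K=[\Xi\,\Xi']\big|_K .
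\end{equation}

\emph{Step 2: the coordinates of $\Xi\,\Xi'$.}
Let $Z'$ be the layer of $\A'$ attached to $(A,B,Z)$, so that $Z'_V=A_V\cap(B_V+w)$. Put $v=x_{AB}-Ru_Z$. For large $R$ this point is remote for $Z'$, and it satisfies \eqref{eq:x} in place of $x_{AB}$. Also, by convexity, whether it belongs to a given cone $C(\by)$ or $C(\by)+w$ no longer depends on $R$. We compute $\kappa_{Z'}$ with a thin tube $N$ at $v$.

By Lemma \ref{lem:translate}, the flags of $\Xi\,\Xi'$ that end at $Z'$ come from the terms of $\Xi$ whose flag ends at $A$ and the terms of $\Xi'$ whose flag ends at $B+g$. Consider such a term $F_{\leq i}\otimes s_\by\zeta$ of $\Xi$, where $\by=F_{\geq i}$ has top $A$. If $\by$ is not a tail, then $v\notin C(\by)$ by \eqref{eq:x}. If $\by$ is a tail, then \eqref{eq:x} shows that $v$ is not on the boundary of $C(\by)$ in $A_V$. So on $N$ the cochain $s_\by\zeta$ agrees with $\by\zeta$ when $\by$ is a tail with $v\in C(\by)$, and it vanishes otherwise. The same applies to $\Xi'$.

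The $Z'$-coordinate of $[\Xi\,\Xi']$ is therefore the class of
\[
\sum_{(\bt,\bt')}(-1)^{|\bt\zeta|\,|c'/\bt'|}\,
\bigl((c/\bt)*_{Z'}(c'/\bt')^g\bigr)\otimes\bigl(\bt\zeta\cdot(\bt'\zeta')^g\bigr)_{Z'},
\]
summed over the active pairs with tops $A$ and $B$. Each term is the tensor product of a cycle and a cocycle.

\smallskip
\emph{Step 3: translating back.}
Fix one of these terms and put $h=g_{AB}$. By Lemma \ref{lem:translate} its first factor is $(c'')^h$, where $c''=(c/\bt)*_Z(c'/\bt')$. Its second factor is the translate by $h$ of
\[
\bigl((\bt\zeta)^{-h}\cdot(\bt'\zeta')^{g-h}\bigr)_Z .
\]
We have $h\in\Lie A$ and $g-h\in\Lie B$, and translations along a layer $Y$ act trivially on $H^*_Y$. By (P2), this cocycle therefore represents $\alpha''=(\bt\alpha\cup\bt'\alpha')_Z$.

Let $\zeta''$ be a split representative of $\alpha''$. By Proposition \ref{prop:kappa} for $\A'$, the class $[\Xi\,\Xi']$ is the signed sum, over all $Z'$ and all terms, of the classes of the cochains \eqref{eq:rep} attached to $(c'')^h\otimes(\zeta'')^h$. The vector $u_Y$ depends only on the direction of $Y$. So each of these cochains is the translate by $h$ of the cochain that represents $\omega([c'']\otimes\alpha'')$ on $M$. By \eqref{eq:K}, its class has the same restriction to $K$ as $\omega([c'']\otimes\alpha'')$. In view of \eqref{eq:step1}, the two sides of \eqref{eq:product} agree on $K$, and hence on $M$.
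\end{proof}

\begin{Rem}
The pair of tails of length zero is active exactly when $W$ and $W'$ are transverse, and it contributes the shuffle product. There are no other tails for complex subspaces, for real subspaces without inclusions of codimension one between intersections, or for $b\geq2$ in Example \ref{es:classes}(3). In the first two cases we recover the formula of \cite{DGM,dLS}, up to sign conventions.
\end{Rem}

\begin{Thm}\label{thm:inj}
Let $\A$ be an arrangement.
\begin{enumerate}
\item The restriction $H^*(M)\to\bigoplus_{L\in\Cc}H^*(S_L)$ is an injective ring homomorphism, and its image is a direct summand as a group.
\item The map $\omega\colon\bigoplus_W\Gamma_W\otimes H^*_W\to H^*(M)$ is an isomorphism of right $H^*(G)$-modules. In particular the classes $\omega(\gamma\otimes\tau_W)$ generate $H^*(M)$ over $H^*(G)$.
\end{enumerate}
\end{Thm}

\begin{proof}
By Proposition \ref{prop:kappa}, the map $\omega\circ\bigoplus_L\kappa_L$ is a left inverse of the restriction. This proves (1).

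For $\lambda\in H^*(G)$ we have $\lambda|_M=\omega((G)\otimes\lambda)$. Apply \eqref{eq:product} with $W'=G$. The only tail ending at $G$ is $(G)$. For large $R$ the point $x_{AG}-Ru_A$ is remote for $A$, so $(\bt,(G))$ is active only when $\bt$ has length zero. Hence $\omega(\gamma\otimes\alpha)\cup\lambda=\omega(\gamma\otimes(\alpha\cup\lambda))$. The last claim holds because $H^*(G)\to H^*(W)$ is onto.
\end{proof}

\begin{Rem}
For hypertori, $\Gamma_W$ is free, with a basis indexed by the no-broken-circuit sets of maximal size of $\A[W]$, see \cite{Bj}. The generators are then indexed by the same pairs as the classes $\omega_{S,L}$ of \cite{CD}.
\end{Rem}

\subsection{Arrangements of subtori}
Let $\A$ be an arrangement of subtori of $G=T=\Hom(\Lambda,\CC^*)$, so that $V=\Hom(\Lambda,\R)$. We identify a character $\chi$ with the class of $d\arg\chi/2\pi$, so that $H^*(T)=\bigwedge\Lambda$. Let $\Lambda_W$ be the lattice of characters that are constant on the layer $W$. Then $H^*(W)=\bigwedge(\Lambda/\Lambda_W)$, and $W,W'$ are transverse exactly when $\Lambda_W\cap\Lambda_{W'}=0$. We let $\tau_W$ be the Thom class of the complex orientation. For $\gamma\in\Gamma_W$ we put
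\[
\omega_\gamma=\omega(\gamma\otimes\tau_W)\ \in H^{2\rk\Lambda_W-|\gamma|}(M).
\]

\begin{df}
Let $\bt=(Y_0,\dots,Y_r)$ be a tail, and write $|\bt|=r$. For $l<r$, take $\chi_l\in\Lambda_{Y_{l+1}}$ that generates $\Lambda_{Y_{l+1}}/\Lambda_{Y_l}\cong\Z$ and is positive on $u_{Y_l}$. We put
\[
\psi_\bt=\chi_0\wedge\dots\wedge\chi_{r-1}\in H^r(T),\qquad
\vec C(\bt)=\vec Y_r+\sum_{l<r}\R_{\geq0}u_{Y_l}.
\]
The restriction of $\psi_\bt$ to $Y_0$ does not depend on the choice of the $\chi_l$.
\end{df}

\begin{choice}\label{ch:gen}
We take the vectors of Choice \ref{ch:u} so that the following holds. If $\bt$ is a tail from $A$ to $W$, and $Z\subseteq A$ is a layer with $\vec Z+\vec W=\vec A$, then $-u_Z$ is not on the boundary of $\vec C(\bt)$ in $\vec A$.
\end{choice}

Almost every choice has this property. The boundary is empty if $|\bt|=0$, so assume $|\bt|>0$. If $\vec Z=\vec A$, then $-u_Z\notin\vec C(\bt)$. Otherwise $\vec Z$ is not the direction of any term of $\bt$, so $u_Z$ varies independently of $\vec C(\bt)$. Since $\vec Z$ maps onto $\vec A/\vec W$, only finitely many hyperplanes of $\vec Z$ have to be avoided.

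\begin{Thm}\label{thm:toric}
Let $\A$ be any arrangement of subtori of $T$. As a graded-commutative algebra over $H^*(T;\Z)$, the ring $H^*(M(\A);\Z)$ is presented by the generators $\omega_\gamma$, for $W\in\Cc$ and homogeneous $\gamma\in\Gamma_W$, and by the following relations.
\begin{enumerate}
\item The generator $\omega_\gamma$ is additive in $\gamma$, and $\omega_{(T)}=1$.
\item If $\gamma\in\Gamma_W$ and $\chi\in\Lambda_W$, then $\omega_\gamma\,\chi=0$.
\item Let $\gamma\in\Gamma_W$ and $\gamma'\in\Gamma_{W'}$. If $\Lambda_W\cap\Lambda_{W'}\neq0$, then $\omega_\gamma\,\omega_{\gamma'}=0$. Otherwise
\begin{equation}\label{eq:toric}
\omega_\gamma\,\omega_{\gamma'}=\sum_{\bt,\bt',Z}(-1)^{|\bt|\,(|\gamma'|-|\bt'|)}\;
\omega_{(\gamma/\bt)*_Z(\gamma'/\bt')}\;\psi_\bt\,\psi_{\bt'} .
\end{equation}
The sum runs over the tails $\bt,\bt'$ ending at $W,W'$, and over the components $Z$ of the intersection of their tops, such that $-u_Z\in\vec C(\bt)\cap\vec C(\bt')$.
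\end{enumerate}
In particular the ring depends only on the poset $\Cc$ and the sublattices $\Lambda_W\subseteq\Lambda$.
\end{Thm}

\begin{proof}
Relations (1) and (2) hold by Theorem \ref{thm:inj}. For (3) we first show that a tail $\bt$ from $A$ to $W$ satisfies
\begin{equation}\label{eq:psi}
\bt\,\tau_W=\tau_A\,\psi_\bt .
\end{equation}
The map of Definition \ref{df:tail} is the composite of the maps of the single steps of $\bt$, and it commutes with right multiplication by $H^*(T)$. So we may assume that $\bt=(A,W)$, with $\psi_\bt=\chi$. Let $o_A$ be the complex coorientation of $A$; it has even degree. Then $\tau_W$ is represented by $W$ with the coorientation $o_A\wedge d\log|\chi|\wedge d\arg\chi$. Contraction with $u_A$ gives a positive multiple of $o_A\wedge d\arg\chi$. So $\bt\tau_W$ is represented by the intersection of $A$ with a level set of $\arg\chi$, with this coorientation. By (P2) this is $\tau_A\chi$.

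Now apply \eqref{eq:product} to $\alpha=\tau_W$ and $\alpha'=\tau_{W'}$. For tails with transverse tops $A$ and $B$, equation \eqref{eq:psi} gives
\[
(\bt\tau_W\cup\bt'\tau_{W'})_Z=\tau_Z\,\psi_\bt\psi_{\bt'},\qquad |\bt\tau_W|\equiv|\bt|\pmod 2 .
\]
Suppose that $\Lambda_W\cap\Lambda_{W'}\neq0$. Then $\rk(\Lambda_W+\Lambda_{W'})<\rk\Lambda_Z+|\bt|+|\bt'|$. The characters in $\psi_\bt\psi_{\bt'}$ are thus linearly dependent modulo $\Lambda_Z$, and every term vanishes.

Suppose instead that $\vec W+\vec W'=V$. Then
\[
\vec Z+\vec W\supseteq(\vec A\cap\vec W')+\vec W=\vec A,
\]
and likewise $\vec Z+\vec W'=\vec B$. By Choice \ref{ch:gen}, the vector $-u_Z$ is either interior to $\vec C(\bt)$ or outside it. For any $x\in A_V$ and all large $R$, the point $x-Ru_Z$ lies in $C(\bt)$ in the first case and outside it in the second. The same holds for $\bt'$. So the pair is active exactly when $-u_Z\in\vec C(\bt)\cap\vec C(\bt')$, which proves \eqref{eq:toric}.

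Finally, let $\mathcal R$ be the algebra defined by the presentation. By (1) and (2), the rule $\gamma\otimes\lambda|_W\mapsto\omega_\gamma\lambda$ defines a map $\bigoplus_W\Gamma_W\otimes H^*(W)\to\mathcal R$. By (3) this map is onto. Its composite with $\mathcal R\to H^*(M)$ is bijective by Theorem \ref{thm:inj}. Hence $\mathcal R\to H^*(M)$ is an isomorphism.
\end{proof}

The terms of \eqref{eq:toric} with $|\bt|=|\bt'|=0$ form the product that Moci and Pagaria \cite{MP} found on the graded ring. The first example checks our signs against a known relation. It also shows that no change of generators removes the other terms, a phenomenon noted in \cite{BR}.

\begin{es}
In $(\CC^*)^2$ let $H_i=\{\chi_i=1\}$, where $\chi_1,\chi_2,\chi_3$ are the characters $x,y,xy$, and let $p=(1,1)$. Take $u_T=(1,1)$, $u_{H_1}=(0,1)$, $u_{H_2}=(1,0)$ and $u_{H_3}=(1,-1)$. Write $\omega_i=\omega_{(T,H_i)}$ and $f_i=(T,H_i,p)$. For $i\neq j$, equation \eqref{eq:toric} reads
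\[
\omega_i\omega_j=\omega_{f_i-f_j}+e_{ij}\,\omega_i\chi_j-e_{ji}\,\omega_j\chi_i ,
\]
where $e_{ij}=1$ if $\chi_j$ is negative on $u_{H_i}$, and $e_{ij}=0$ otherwise. Only $e_{32}$ is nonzero. Hence
\[
\omega_1\omega_2-\omega_1\omega_3+\omega_2\omega_3=-\omega_3\chi_2=\omega_3\chi_1 ,
\]
in agreement with the example in \cite[\S 3]{BPP}.

Over $\Q$, the kernel of $\bigwedge^2H^1\to H^2$ consists of the elements
\[
\eta=\sum_ia_i\,\omega_i\chi_i+b\,(\omega_1\omega_2-\omega_1\omega_3+\omega_2\omega_3-\delta\,\omega_3\chi_1),
\]
with $\delta=1$ for the cohomology ring and $\delta=0$ for the graded ring. We have $\eta\wedge\eta=0$ exactly when $a_1\chi_1$, $a_2\chi_2$ and $a_3\chi_3-\delta b\chi_1$ are pairwise linearly dependent and, if $b\neq0$, add up to zero. Up to scalars there are five nonzero solutions for $\delta=1$ and four for $\delta=0$. So the two graded rings are not isomorphic.
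\end{es}

\begin{es}
In $(\CC^*)^3$ consider the curve $W=\{x=y=1\}$ and the hypertori
\[
H_1=\{z=1\},\qquad H_2=\{z=-1\},\qquad H_3=\{xz^{-2}=1\}.
\]
Let $p_1=(1,1,1)$ and $p_2=(1,1,-1)$. Take $u_T$ positive on the characters $z$ and $xz^{-2}$, and $u_W$ positive on $z$. Write $\sigma=\omega_{(T,W)}\in H^3(M)$ and $\omega_i=\omega_{(T,H_i)}$, and let $\psi\in H^1(T)$ be the class of $z$. For $p_j\in H_i$ put $\gamma_{ij}=(T,W,p_j)-(T,H_i,p_j)$. In the products $\sigma\omega_i$, the only correction term comes from the tail $(T,H_3)$ with $Z=W$:
\[
\sigma\omega_1=\omega_{\gamma_{11}},\qquad
\sigma\omega_2=\omega_{\gamma_{22}},\qquad
\sigma\omega_3=\omega_{\gamma_{31}}+\omega_{\gamma_{32}}-2\,\sigma\psi .
\]
For $j=1,2$ the curve $H_j\cap H_3$ passes through $p_j$, so $\gamma_{3j}$ and $\gamma_{jj}$ are homologous. We conclude that $\sigma(\omega_1+\omega_2-\omega_3)=2\,\sigma\psi$, which is nonzero by Theorem \ref{thm:inj}.
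\end{es}

\begin{es}
For real subspaces, layers that are not transverse can have a nonzero product, and the vector $w$ is needed. Let $G=\R$, $W=\{0\}$ and $u_G=1$. Then $\theta=\omega((G,W)\otimes\tau_W)$ is the indicator function of the positive half-line. In \eqref{eq:product} for $\theta^2$, the pair $((W),(G,W))$ is active when $w<0$, and the pair $((G,W),(W))$ is active when $w>0$. No other pair is active. Either way we get $\theta^2=\theta$, whereas the shuffle formula would give $0$.
\end{es}

\end{document}
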